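\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{Fc}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
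\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\rmod}{\mbox{\rm mod-}}
\newcommand{\cmod}{\mathrm{mod}_{\aleph_0}\mbox{\rm -}}
\newcommand{\fdim}{\mathrm{f.dim}\,}
\newcommand{\Fdim}{\mathrm{F.dim}\,}
\newcommand{\cdim}{\mathrm{f}_{\aleph_0}\mathrm{.dim}\,}

\begin{document}
\title{The finite type of modules of bounded projective dimension, without chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the cotorsion pair generated by the modules of projective dimension at most $n$ is of finite type. Over every ring, this can be tested on the modules with a countably generated projective resolution. For $n=1$, the property holds over an order if and only if it holds over its ring of quotients. This removes both hypotheses on the ring of quotients from a theorem of Bazzoni and Herbera.

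For every $n$ we also determine the commutative rings and the artin algebras with this property. A commutative ring has it if and only if its quotients by regular sequences of length less than $n$ are orders in perfect rings. An artin algebra has it if and only if its finitely generated modules of projective dimension at most $n$ form a contravariantly finite subcategory.
\end{abstract}

\section{Introduction}

Let $R$ be a ring. Write $\PP_n$ for the class of right $R$-modules of projective dimension at most $n$, and $\PP_n(\rmod R)$ for those among them that can be resolved by finitely generated projective modules. The cotorsion pair $(\PP_n,\PP_n^\perp)$ is of finite type when each module in $\PP_n$ is a direct summand of a $\PP_n(\rmod R)$-filtered module. Our aim is to decide for which rings this happens.

The question was raised by Bazzoni and Herbera in \cite{BH}. Their main result \cite[Theorem~7.2]{BH} concerns $n=1$ and a ring $R$ whose classical ring of quotients $Q$ is $\aleph_0$-noetherian and has small finitistic dimension zero. Under these two hypotheses, the finite type holds exactly when $Q$ has big finitistic dimension zero. The first hypothesis serves to pass from arbitrary modules to countably presented ones, and the second to identify $\PP_1(\rmod R)^\perp$ with the divisible modules. For higher $n$, the best result we know is due to Hrbek and Le Gros \cite[Theorem~A]{HLG}: over a commutative noetherian ring, $(\PP_n,\PP_n^\perp)$ is of finite type if and only if Serre's condition $(S_n)$ holds. There, too, the chain condition provides the reduction to countably presented modules.

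Our starting point is that this reduction needs no chain condition. In Theorem~\ref{T:test} we show that, for every ring and every $n$, the finite type can be tested on the modules of $\PP_n$ that have a countably generated projective resolution. If these modules pass the test, they satisfy a Mittag-Leffler condition, and that condition is enough to filter all of $\PP_n$ by them.

With this at hand we remove both hypotheses of \cite[Theorem~7.2]{BH}. Theorem~\ref{T:orders} says that for any ring $R$ with a classical ring of quotients $Q$,
\[(\PP_1,\PP_1^\perp)\mbox{ is of finite type over }R\iff(\PP_1,\PP_1^\perp)\mbox{ is of finite type over }Q.\]
In particular $\PP_1^\perp$ is the class of divisible modules if and only if $Q$ has big finitistic dimension zero (Corollary~\ref{C:divisible}).

For commutative rings we solve the problem for all $n$. By Theorem~\ref{T:comm}, \emph{over an arbitrary commutative ring $R$, the pair $(\PP_n,\PP_n^\perp)$ is of finite type if and only if $R/(x_1,\dots,x_k)$ has a perfect ring of quotients for every regular sequence of length $k<n$.} In that case the modules in $\PP_n$ are the direct summands of modules filtered by quotients of $R$ by regular sequences of length at most $n$. This contains the theorem of Hrbek and Le Gros. It also applies to Krull domains for $n=2$, and to polynomial rings over a field in infinitely many variables for all $n$.

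An artin algebra is its own ring of quotients, so it needs a different criterion. By Theorem~\ref{T:artin}, \emph{over an artin algebra $R$, the pair $(\PP_n,\PP_n^\perp)$ is of finite type if and only if $\PP_n(\rmod R)$ is contravariantly finite.} Together with Theorem~\ref{T:orders}, this settles the case $n=1$ for all orders in artin algebras.

Several ingredients come from earlier work. The use of relative Mittag-Leffler modules over orders is that of \cite{BH}. The induction on $n$, by inverting countably many non zero divisors and reducing modulo each of them, is taken from \cite[\S3]{HLG}. The necessity proof in \cite{HLG} uses noetherian dimension theory, and ours is different. Orders in commutative perfect rings were studied by Fuchs and Salce \cite{FS}, and we claim no novelty for the description of $\PP_1^\perp$ over those rings. The rings satisfying our commutative criterion for all $n$ are the regularly subperfect rings of Fuchs and Olberding \cite{FO}. For artin algebras, the sufficiency of contravariant finiteness is close to results of Huisgen-Zimmermann and Smal\o\ \cite{HS} and of Angeleri H\"ugel and Trlifaj \cite{AT}. Our contribution there is the necessity, which was verified for two particular algebras in \cite[\S5]{AT2} and \cite[Proposition~9.13]{BH}.

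Section~\ref{prelim} fixes the notation, and Section~\ref{countable} contains the reduction to countably presented modules. Orders are treated in Section~\ref{orders}. The change of rings results of Section~\ref{central} are applied to commutative rings in Section~\ref{comm}. Section~\ref{artin} deals with artin algebras, and Section~\ref{examples} gives examples and states what remains open. Statement numbers in \cite{BH} are those of its first arXiv version.

\section{Preliminaries and notation}\label{prelim}

Rings are associative with $1$, and modules are right modules unless we say otherwise. We write $\rmod R$ (respectively, $\cmod R$) for the modules admitting a resolution by finitely (respectively, countably) generated projective modules. Their intersections with $\PP_n=\PP_n(R)$ are $\PP_n(\rmod R)$ and $\PP_n(\cmod R)$.

For a class $\X$ of modules, $\X^{\perp_1}$ consists of the modules $N$ with $\Ext^1_R(\X,N)=0$, and $\X^\perp$ of those with $\Ext^i_R(\X,N)=0$ for all $i\ge1$. These classes agree if $\X$ is closed under syzygies. The class ${}^{\perp_1}\X$ is defined symmetrically, and $\X^\intercal$ consists of the left modules $Y$ with $\Tor_i^R(\X,Y)=0$ for all $i\ge 1$. A module is \emph{$\X$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients are isomorphic to modules in $\X$.

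\begin{Fc}[{\cite{ET}, \cite[Chapter 6]{GT}}]\label{F:ET}
For any class $\Y$, a ${}^{\perp_1}\Y$-filtered module lies in ${}^{\perp_1}\Y$. If $\X$ is a set of modules containing $R$, then the cotorsion pair $({}^{\perp_1}(\X^{\perp_1}),\X^{\perp_1})$ is complete, and its first class consists of the direct summands of $\X$-filtered modules.
\end{Fc}

The pair $(\PP_n,\PP_n^\perp)$ is a hereditary cotorsion pair \cite{AEJO}. We put
\[\B_n=\PP_n(\rmod R)^\perp,\qquad \A_n={}^{\perp_1}\B_n,\qquad \C_n=\PP_n(\rmod R)^\intercal=\A_n^\intercal,\]
and we add the ring to the notation when needed. Then $(\A_n,\B_n)$ is a complete hereditary cotorsion pair and $\A_n\subseteq\PP_n$. We say for short that \emph{$\PP_n$ is of finite type} if $\A_n=\PP_n$, or equivalently $\B_n=\PP_n^\perp$. This always holds for $n=0$. If $R\to R'$ is a ring homomorphism and ${}_RR'$ is flat, Fact~\ref{F:ET} gives
\begin{equation}\label{e:flat}
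M\in\A_n(R)\ \Longrightarrow\ M\otimes_RR'\in\A_n(R').
\end{equation}

The suprema of the finite projective dimensions attained in $\rmod R$, in $\cmod R$ and by arbitrary modules are denoted $\fdim R$, $\cdim R$ and $\Fdim R$. Taking syzygies shows that each is zero as soon as the value $1$ is not attained in the corresponding class.

Call a $p\times q$ matrix over $R$ \emph{injective} if it induces a monomorphism $R^q\to R^p$ on columns. After adding a finitely generated projective summand, any module in $\PP_1(\rmod R)$ is the cokernel of an injective matrix \cite[Lemma~6.2]{BH}. Hence $\fdim R=0$ if and only if injective matrices have left inverses. Also, a left module $Y$ is in $\C_1$ if and only if injective matrices induce monomorphisms $Y^q\to Y^p$. Every module in $\PP_1$ is a direct limit of cokernels of injective matrices, so $\C_1=\PP_1^\intercal$.

The set of non zero divisors of $R$ is denoted by $\Sigma$. A classical ring of quotients is always two-sided.

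\section{Mittag-Leffler conditions and countable type}\label{countable}

Let $\Q$ be a class of left modules. A module $M$ is \emph{$\Q$-Mittag-Leffler} if the map $M\otimes_R\prod V_i\to\prod(M\otimes_RV_i)$ is injective for all families $(V_i)$ in $\Q$. For $\Q=\{R\}$ we say \emph{$R$-Mittag-Leffler}. We use the following results from \cite[Theorems 5.1 and 9.5]{AH} and \cite[Theorems 3.2 and 3.3, Proposition 3.5]{BH}.

\begin{Fc}\label{F:ML}
\begin{enumerate}
\item[(i)] Let $M=\varinjlim C_\alpha$ be $R$-Mittag-Leffler, with all $C_\alpha$ finitely presented. For each $\alpha$ there is $\beta\ge\alpha$ such that $C_\alpha\to C_\beta$ and $C_\alpha\to M$ have the same kernel.
\item[(ii)] The modules in $\A_n$ are $\C_n$-Mittag-Leffler, hence $R$-Mittag-Leffler. A countably presented $\C_n$-Mittag-Leffler module that is a direct limit of modules in $\PP_n(\rmod R)$ lies in $\A_n$.
\item[(iii)] Let $M\in\PP_1$ and $\Q,\Y\subseteq M^\intercal$. If $M$ is $\Q$-Mittag-Leffler and each module in $\Y$ embeds in a module in $\Q$, then $M$ is $\Y$-Mittag-Leffler.
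\end{enumerate}
\end{Fc}

By a \emph{free resolution of length $m$} we mean a complex
\[F\colon\quad 0\to F_m\stackrel{d}{\to}\cdots\stackrel{d}{\to}F_1\stackrel{d}{\to}F_0\to0,\qquad F_j=R^{(I_j)},\]
with $H_j(F)=0$ for $j\ge1$. Some terms may be zero. For $1\le j\le m$ we consider the condition
\begin{itemize}
\item[$(*)_j$] for each finite $G\subseteq I_{j-1}$ there is a finite $H\subseteq I_j$ such that $d(F_j)\cap R^{(G)}\subseteq d(R^{(H)})$.
\end{itemize}

\begin{Lemma}\label{L:star}
If $H_0(F)$ is $R$-Mittag-Leffler, then $F$ satisfies $(*)_1$.
\end{Lemma}
\begin{Proof}
Let $K=d(F_1)$. Then $H_0(F)$ is the direct limit of the modules $R^{(G')}/L$, where $G'\subseteq I_0$ is finite and $L$ is a finitely generated submodule of $K\cap R^{(G')}$. Apply Fact~\ref{F:ML}(i) to the index $(G,0)$. It gives a finitely generated $L\subseteq K$ with $K\cap R^{(G)}=L\cap R^{(G)}$, and $L$ lies in $d(R^{(H)})$ for some finite $H$.
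\end{Proof}

\begin{Prop}\label{P:star}
Assume that the modules in $\PP_n(\cmod R)$ are $R$-Mittag-Leffler. Then every free resolution of length $m\le n$ satisfies $(*)_j$ for $1\le j\le m$.
\end{Prop}
\begin{Proof}
We use induction on $m$, the case $m=0$ being empty. The inductive hypothesis, applied to $F_m\to\cdots\to F_1$, gives $(*)_j$ for $j\ge2$.

Suppose that $(*)_1$ fails for a finite set $G\subseteq I_0$. Put $J_0^0=G$ and $J_j^0=\emptyset$ for $j\ge1$. Given finite sets $J_j^k\subseteq I_j$, choose finite sets $J_j^{k+1}$ with $J^k_j\subseteq J_j^{k+1}\subseteq I_j$ so large that
\begin{itemize}
\item[(a)] $d(R^{(J_j^k)})\subseteq R^{(J_{j-1}^{k+1})}$ for $1\le j\le m$;
\item[(b)] $d(F_j)\cap R^{(J_{j-1}^k)}\subseteq d(R^{(J_j^{k+1})})$ for $2\le j\le m$;
\item[(c)] $d(R^{(J_1^{k+1})})\cap R^{(G)}\not\subseteq d(R^{(J_1^k)})$.
\end{itemize}
Here (b) can be achieved by $(*)_j$, and (c) by the choice of $G$. Let $J_j=\bigcup_kJ_j^k$ and $F_j'=R^{(J_j)}$. By (a), $F'$ is a subcomplex of $F$. By (b), it is a free resolution. Its terms are countably generated, so $H_0(F')\in\PP_n(\cmod R)$ is $R$-Mittag-Leffler. Lemma~\ref{L:star} gives $d(F'_1)\cap R^{(G)}\subseteq d(R^{(J_1^k)})$ for some $k$, which contradicts (c).
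\end{Proof}

The next proof is a back and forth argument in the manner of \cite{RG} and \cite{AEJO}. Proposition~\ref{P:star} takes the place of the chain condition or cardinality bound used there.

\begin{Th}\label{T:countable}
Let $R$ be any ring and $n\ge1$. If the modules in $\PP_n(\cmod R)$ are $R$-Mittag-Leffler, then every module in $\PP_n$ is $\PP_n(\cmod R)$-filtered.
\end{Th}
\begin{Proof}
We first show that a nonzero free resolution $F$ of length $n$ has a nonzero subcomplex $F'$, spanned by countable subsets of the bases, such that $F'$ and $F/F'$ are free resolutions. Starting from any basis element, build finite sets $J_j^k$ satisfying (a) and (b) above, now with (b) also for $j=1$. Proposition~\ref{P:star} allows this. The resulting subcomplex $F'$ is a free resolution, and $d(F_1)\cap F_0'=d(F_1')$. So $H_0(F')\to H_0(F)$ is injective, and the long exact sequence gives $H_j(F/F')=0$ for $j\ge1$.

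Let $M\in\PP_n$. By Eilenberg's trick, $M=H_0(F)$ for a free resolution $F$ of length $n$. We construct a continuous chain of subcomplexes $F^\alpha$, spanned by subsets of the bases, such that each $F/F^\alpha$ is a free resolution. Put $F^0=0$. If $F^\alpha\ne F$, obtain $F^{\alpha+1}/F^\alpha$ by applying the first paragraph to $F/F^\alpha$. At limit ordinals take the union; the quotient is a free resolution because homology commutes with direct limits. The chain eventually reaches $F$.

Since $H_1(F/F^\alpha)=0$, the modules $H_0(F^\alpha)$ form a continuous chain of submodules of $M$. Its successive quotients $H_0(F^{\alpha+1}/F^\alpha)$ are in $\PP_n(\cmod R)$.
\end{Proof}

\begin{Th}\label{T:test}
For any ring $R$ and any $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\PP_n$ is of finite type.
\item[(ii)] $\PP_n(\cmod R)\subseteq\A_n$.
\end{enumerate}
When they hold, every module in $\PP_n$ is $\PP_n(\cmod R)$-filtered. For $n=1$ they are also equivalent to
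\begin{enumerate}
\item[(iii)] Every module in $\PP_1(\cmod R)$ is $\C_1$-Mittag-Leffler.
\end{enumerate}
\end{Th}
\begin{Proof}
Clearly (i) implies (ii). Assume (ii). By Fact~\ref{F:ML}(ii), Theorem~\ref{T:countable} applies. So each module in $\PP_n$ is $\PP_n(\cmod R)$-filtered, and it lies in $\A_n$ by Fact~\ref{F:ET}. For $n=1$, (ii) and (iii) are equivalent by Fact~\ref{F:ML}(ii), as $\PP_1\subseteq\varinjlim\PP_1(\rmod R)$.
\end{Proof}

\section{Orders and their rings of quotients}\label{orders}

\begin{Th}\label{T:orders}
Let $S\subseteq\Sigma$ be a multiplicative set satisfying the left and right Ore conditions, and let $Q=S^{-1}R=RS^{-1}$. Then $\PP_1(R)$ is of finite type if and only if $\PP_1(Q)$ is of finite type.
\end{Th}
\begin{Proof}
Any $V\in\PP_1(Q)$ is the cokernel of a monomorphism $Q^{(J)}\to Q^{(I)}$. After multiplying each basis element of $Q^{(J)}$ on the right by a suitable element of $S$, this map sends $R^{(J)}$ into $R^{(I)}$. Thus, as in \cite[Lemma~6.4]{BH},
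\begin{equation}\label{e:lift}
V\cong M\otimes_RQ\quad\mbox{for some }M\in\PP_1(R).
\end{equation}
If $\PP_1(R)$ is of finite type, then $V\in\A_1(Q)$ by (\ref{e:flat}).

Conversely, assume that $\PP_1(Q)$ is of finite type. Let $Y\in\C_1(R)$. Each element of $S$ is an injective $1\times1$ matrix, so $Y$ embeds in $S^{-1}Y$. We claim that $S^{-1}Y\in\C_1(Q)$. Let $A$ be an injective $p\times q$ matrix over $Q$, and let $Av=0$ with $v\in(S^{-1}Y)^q$. Write $v=s^{-1}y$ with $s\in S$ and $y\in Y^q$. Choose $t\in S$ such that $A'=tAs^{-1}$ has entries in $R$. Then $A'$ is injective over $Q$, hence over $R$, and $A'y=0$. So $y=0$, which proves the claim.

Now let $M\in\PP_1(R)$. For a left $Q$-module $V$ and $i\geq0$ we have $\Tor_i^R(M,V)\cong\Tor^Q_i(M\otimes_RQ,V)$. Since $M\otimes_RQ\in\A_1(Q)$, it follows that $\C_1(Q)\subseteq M^\intercal$ and, by Fact~\ref{F:ML}(ii), that $M$ is $\C_1(Q)$-Mittag-Leffler. Also $\C_1(R)\subseteq M^\intercal$. By the claim and Fact~\ref{F:ML}(iii), $M$ is $\C_1(R)$-Mittag-Leffler. Theorem~\ref{T:test} completes the proof.
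\end{Proof}

Let $\D$ be the class of divisible modules, that is, of modules $B$ with $Br=B$ for all $r\in\Sigma$. We can now state \cite[Theorem~7.2]{BH} with no standing hypothesis on $Q$.

\begin{Cor}\label{C:divisible}
For a ring $R$ with classical ring of quotients $Q$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cdim Q=0$.
\item[(ii)] $\Fdim Q=0$.
\item[(iii)] $\fdim Q=0$ and $\PP_1(R)$ is of finite type.
\item[(iv)] $\PP_1(R)^\perp=\D$.
\item[(v)] Each module in $\PP_1(R)$ is a direct summand of a module filtered by $R$ and the modules $R/rR$ with $r\in\Sigma$.
\end{enumerate}
\end{Cor}
\begin{Proof}
Under (i), Theorem~\ref{T:countable} shows that the modules in $\PP_1(Q)$ are filtered by projective modules, so (ii) holds. The converse is trivial. Theorem~\ref{T:orders} gives (ii)$\Rightarrow$(iii). If $\fdim Q=0$, then $\B_1(R)=\D$ by \cite[Proposition~6.3]{BH}, whence (iii)$\Rightarrow$(iv). Fact~\ref{F:ET} gives (iv)$\Rightarrow$(v). Finally, under (v) the module $M\otimes_RQ$ is projective for each $M\in\PP_1(R)$, and (\ref{e:lift}) gives (ii).
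\end{Proof}

\section{Reduction modulo central elements}\label{central}

Let $x$ be a central non zero divisor of $R$ and $\bar R=R/xR$. For a module $B$ put $B[x]=\{b\in B\mid bx=0\}$. We recall the usual change of rings isomorphisms. For an $\bar R$-module $N$ and all $i\geq 0$,
\begin{align}
\Ext^i_R(N,B)&\cong\Ext^i_{\bar R}(N,B[x])&&\mbox{if }Bx=B,\label{e:div}\\
\Ext^i_R(K,N)&\cong\Ext^i_{\bar R}(K/Kx,N)&&\mbox{if }K[x]=0.\label{e:tf}
\end{align}
In the second case, a projective resolution of $K$ reduces modulo $x$ to one of $K/Kx$. Moreover, $\PP_{n-1}(\bar R)\subseteq\PP_n(R)$ and $\PP_{n-1}(\rmod\bar R)\subseteq\PP_n(\rmod R)$. Throughout this section $n\ge1$.

\begin{Lemma}\label{L:descent}
If $\PP_n(R)$ is of finite type, then so is $\PP_{n-1}(\bar R)$.
\end{Lemma}
\begin{Proof}
Let $B\in\B_{n-1}(\bar R)$. A module $C\in\PP_n(\rmod R)$ has a first syzygy $L\in\PP_{n-1}(\rmod R)$, and $L/Lx\in\PP_{n-1}(\rmod\bar R)$. By (\ref{e:tf}), $\Ext_R^{i+1}(C,B)=0$ for $i\ge1$. So a first cosyzygy of the $R$-module $B$ lies in $\B_n(R)=\PP_n(R)^\perp$. Therefore $\Ext^{i+1}_R(\PP_n(R),B)=0$ for $i\ge1$.

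Let $N\in\PP_{n-1}(\bar R)$, and write $N=F/K$ with $F$ free over $R$. As $N\in\PP_n(R)$, the above and (\ref{e:tf}) give $\Ext^i_{\bar R}(K/Kx,B)=0$ for $i\ge1$. Since $Fx\subseteq K$ and $Fx/Kx\cong N$, there are exact sequences of $\bar R$-modules
\[0\to N\to K/Kx\to K/Fx\to0,\qquad 0\to K/Fx\to F/Fx\to N\to0.\]
They show that $\Ext^i_{\bar R}(N,B)\cong\Ext^{i+2}_{\bar R}(N,B)$ for $i\ge1$. These groups vanish for large $i$, hence for all $i\geq1$. Thus $B\in\PP_{n-1}(\bar R)^\perp$.
\end{Proof}

The implication in the other direction adapts the strategy of \cite[\S3]{HLG}.

\begin{Th}\label{T:central}
Let $X$ be a set of central non zero divisors of $R$, and let $S$ be the multiplicative set it generates. Assume that $\Fdim RS^{-1}=0$. Then $\PP_n(R)$ is of finite type if and only if $\PP_{n-1}(R/xR)$ is of finite type for all $x\in X$. In this case $\PP_n(R)^\perp$ is the class
\[\Y=\{B\mid Bx=B\mbox{ and }B[x]\in\PP_{n-1}(R/xR)^\perp\mbox{ for all }x\in X\}.\]
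\end{Th}
\begin{Proof}
Necessity is Lemma~\ref{L:descent}. Assume that each $\PP_{n-1}(R/xR)$ is of finite type. If $B\in\B_n(R)$ and $x\in X$, then $Bx=B$, and $B[x]\in\B_{n-1}(R/xR)$ by (\ref{e:div}). Hence $\B_n(R)\subseteq\Y$.

We claim that $\Ext^1_R(M,B)=0$ for $M\in\PP_n(\cmod R)$ and $B\in\Y$. Take a presentation $F_1\stackrel{d}{\to}F_0\to M\to0$ by countably generated free modules, and let $K=d(F_1)\in\PP_{n-1}(R)$. We have to extend a given map $f\colon K\to B$ to $F_0$.

The $RS^{-1}$-module $MS^{-1}$ has finite projective dimension, so it is projective. Hence there is $h\colon F_0S^{-1}\to F_1S^{-1}$ with $dhd=d$. As $F_0$ is countably generated, $h(F_0)\subseteq F_1S_0^{-1}$ for the multiplicative set $S_0$ generated by some countable subset $X_0$ of $X$. Then $dh$ restricts to a map $F_0\to KS_0^{-1}$ that is the identity on $K$. So it suffices to extend $f$ to $KS_0^{-1}$.

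We may assume $X_0\neq\emptyset$. Let $x_1,x_2,\dots$ be a sequence in $X_0$ in which each element of $X_0$ occurs infinitely often. Then $KS_0^{-1}$ is the union of the chain $K_j=K(x_1\cdots x_j)^{-1}$, with $K_0=K$, and
\[K_j/K_{j-1}\cong K/Kx_j\in\PP_{n-1}(R/x_jR).\]
By (\ref{e:div}), $\Ext^1_R(K_j/K_{j-1},B)=0$. So $f$ extends step by step, and the claim follows.

We now have $\PP_n(\cmod R)\subseteq{}^{\perp_1}\Y\subseteq\A_n$. By Theorem~\ref{T:test}, $\PP_n$ is of finite type and its modules are $\PP_n(\cmod R)$-filtered. The claim and Fact~\ref{F:ET} then give $\Y\subseteq\PP_n^\perp=\B_n\subseteq\Y$.
\end{Proof}

\section{Commutative rings}\label{comm}

In this section $R$ is commutative, and $Q(R)$ is its total ring of quotients. We use the following results of Bass \cite{B}; for (ii) see also \cite[Lemma~28.2]{AF}.

\begin{Fc}\label{F:Bass}
\begin{enumerate}
\item[(i)] $R$ is perfect if and only if it is a finite product of local rings with T-nilpotent maximal ideals. In that case $\Fdim R=0$.
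\item[(ii)] For $a_1,a_2,\ldots\in R$, the module $\varinjlim(R\stackrel{a_1}{\to}R\stackrel{a_2}{\to}\cdots)$ is in $\PP_1$. If it is projective, then the chain of ideals $a_1\cdots a_kR$ is stationary.
\end{enumerate}
\end{Fc}

The small finitistic dimension of $Q(R)$ need not be zero (Example~\ref{E:ideal}). To get around this we adjoin an indeterminate, a device familiar from the theory of grade \cite{N}.

\begin{Lemma}\label{L:poly}
The ring $R'=Q(R[t])$ is a flat extension of $R$ with $\fdim R'=0$.
\end{Lemma}
\begin{Proof}
Only the last assertion needs proof. Let $A$ be an injective $p\times q$ matrix over $R'$. After multiplying by a unit, we may assume that its entries are in $R[t]$. By McCoy's theorem on matrices, the $q\times q$ minors $f_1,\dots,f_r$ of $A$ have no nonzero common annihilator. Let $N$ exceed their degrees, and put $f=\sum t^{Ni}f_i$. No nonzero element of $R$ annihilates $f$. By McCoy's theorem on polynomials, $f$ is a non zero divisor of $R[t]$, hence a unit of $R'$. So the maximal minors generate $R'$, and $A$ has a left inverse.
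\end{Proof}

\begin{Prop}\label{P:perfect}
If $\PP_n$ is of finite type for some $n\ge1$, then $Q(R)$ is perfect.
\end{Prop}
\begin{Proof}
Let $R'=Q(R[t])$. By Lemma~\ref{L:poly}, $\A_n(R')$ consists of projective modules. So by (\ref{e:flat}), $M\otimes_RR'$ is projective for all $M\in\PP_1(R)\subseteq\A_n(R)$. Fact~\ref{F:Bass}(ii), applied over $R'$, gives
\begin{equation}\label{e:dcc}
\mbox{for all $a_1,a_2,\ldots\in R$, the chain $a_1\cdots a_kR'$ is stationary.}
\end{equation}
Let $U$ be the set of contractions to $R$ of the prime ideals of $R'$.

\emph{Step 1. For $\p\in U$, the ideal $\p R_\p$ is T-nilpotent; in particular $\p$ is a minimal prime.} Write $\p=\fP\cap R$, and let $a_1,a_2,\ldots\in\p$. By (\ref{e:dcc}), $a_1\cdots a_k(1-a_{k+1}r)=0$ for some $k$ and some $r\in R'$. Hence $a_1\cdots a_k$ is zero in $R'_\fP$. The map $R_\p\to R'_\fP$ is flat and local, so it is injective. Thus $a_1\cdots a_k$ is zero in $R_\p$.

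\emph{Step 2. $U$ is finite.} Otherwise, let $\fP_1,\fP_2,\dots$ be primes of $R'$ with distinct contractions $\p_1,\p_2,\dots$. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. Then
\[\fP=\{r\in R'\mid\{i\mid r\in\fP_i\}\in\mathcal U\}\]
is a prime ideal, so $\p=\fP\cap R$ is in $U$. Each $b\in R\setminus\p$ lies outside infinitely many $\p_i$, so it lies outside some $\p_i\ne\p$. As $\p$ is minimal, there is $a\in\p_i\setminus\p$. Then $ba\notin\p$. Moreover $baR'\subsetneq bR'$, since $ba\in\fP_i$ and $b\notin\fP_i$. Starting with $b=1$ and iterating, we contradict (\ref{e:dcc}).

\emph{Step 3.} An element of $R$ is a non zero divisor if and only if it is a unit of $R'$, that is, if and only if it lies in no member of $U$. By Steps 1 and 2 and prime avoidance, the primes of $Q(R)$ are the extensions of the finitely many minimal primes in $U$. Therefore $Q(R)\cong\prod_{\p\in U}R_\p$, which is perfect by Step 1.
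\end{Proof}

A sequence $x_1,\dots,x_k$ in $R$, with $k\geq0$, is \emph{regular} if each $x_i$ is a non zero divisor of $R/(x_1,\dots,x_{i-1})$. We allow it to generate the unit ideal, and we count the zero ring as perfect. Let $\K_n(R)$ be the set of modules $R/(x_1,\dots,x_k)$, for regular sequences with $0\le k\le n$. The Koszul complex shows that $\K_n(R)\subseteq\PP_n(\rmod R)$.

\begin{Th}\label{T:comm}
For any commutative ring $R$ and any $n\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\PP_n$ is of finite type.
\item[(ii)] $Q(R/(x_1,\dots,x_k))$ is perfect for every regular sequence of length $k<n$.
\item[(iii)] $\PP_n^\perp$ consists of the modules $B$ such that, for every regular sequence $x_1,\dots,x_k$ with $1\le k\le n$, multiplication by $x_k$ is onto on $\{b\in B\mid bx_1=\dots=bx_{k-1}=0\}$.
\item[(iv)] Each module in $\PP_n$ is a direct summand of a $\K_n(R)$-filtered module.
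\end{enumerate}
\end{Th}
\begin{Proof}
Denote by $\D_n(R)$ the class described in (iii). Then $\D_0(R)$ is the class of all modules, and for $n\ge1$
\begin{equation}\label{e:rec}
\D_n(R)=\{B\mid Bx=B\mbox{ and }B[x]\in\D_{n-1}(R/xR)\mbox{ for all }x\in\Sigma\}.
\end{equation}
We have $\K_n(R)=\{R\}\cup\bigcup_{x\in\Sigma}\K_{n-1}(R/xR)$. So (\ref{e:div}) and induction give $\D_n(R)=\K_n(R)^{\perp_1}$. By Fact~\ref{F:ET}, (iii) and (iv) are equivalent, and they imply (i).

(i)$\Rightarrow$(ii). Applying Lemma~\ref{L:descent} $k$ times, we see that $\PP_{n-k}(R/(x_1,\dots,x_k))$ is of finite type. As $n-k\ge1$, Proposition~\ref{P:perfect} applies.

(ii)$\Rightarrow$(iii). We use induction on $n$; the case $n=0$ is trivial. Let $n\ge1$. The empty sequence shows that $Q(R)$ is perfect, so $\Fdim Q(R)=0$. For $x\in\Sigma$, the ring $R/xR$ satisfies (ii) with $n-1$ in place of $n$. By induction, $\PP_{n-1}(R/xR)$ is of finite type and $\PP_{n-1}(R/xR)^\perp=\D_{n-1}(R/xR)$. Theorem~\ref{T:central} with $X=\Sigma$, together with (\ref{e:rec}), gives $\PP_n^\perp=\D_n(R)$.
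\end{Proof}

\begin{Cor}\label{C:comm}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[(i)] If $\PP_n$ is of finite type, then so is $\PP_m$ for all $m\le n$.
\item[(ii)] $\PP_1$ is of finite type if and only if $Q(R)$ is perfect.
\item[(iii)] All the classes $\PP_n$ are of finite type if and only if $R$ is regularly subperfect in the sense of \cite{FO}, that is, its quotient by any regular sequence has a perfect ring of quotients.
\end{enumerate}
\end{Cor}

Statement (i) fails for noncommutative rings, by \cite[Proposition~9.13]{BH}. For noetherian $R$, condition (ii) of Theorem~\ref{T:comm} says that ideals generated by regular sequences of length less than $n$ have no embedded primes. This is a standard form of $(S_n)$, so we recover \cite[Theorem~A]{HLG}.

\section{Artin algebras}\label{artin}

In this section $R$ is an artin algebra over a commutative artinian ring $k$, with radical $J$, and $n\ge 1$ is fixed. Recall that $\PP_n(\rmod R)$ is \emph{contravariantly finite} if every finitely generated module has a $\PP_n(\rmod R)$-precover. We write $\Add T$ (respectively, $\add T$) for the direct summands of direct sums (respectively, finite direct sums) of copies of $T$.

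\begin{Fc}[{\cite[Chapter 13]{GT}, \cite[\S5]{AR}, \cite[\S4]{AT}}]\label{F:tilt}
There is an $n$-tilting module $T$ with $T^\perp=\B_n$. For such a module, $\Add T=\A_n\cap\B_n$, and there is an exact sequence
\begin{equation}\label{e:cores}
0\to R\to T_0\to\cdots\to T_n\to0,\qquad T_i\in\Add T.
\end{equation}
The module $T$ can be chosen finitely generated if and only if $\PP_n(\rmod R)$ is contravariantly finite.
\end{Fc}

\begin{Fc}[{\cite{KS}, \cite[\S4]{CB}, \cite[\S4.4]{P}}]\label{F:pure}
\begin{enumerate}
\item[(i)] If $\Add T$ is closed under products, then $T$ is $\Sigma$-pure-injective. In particular it has the descending chain condition on finitely generated $\End_R(T)$-submodules.
\item[(ii)] If $T$ has finite length over $\End_R(T)$, then it is a direct sum of copies of finitely many modules with local endomorphism rings.
\item[(iii)] If $T$ is finitely generated, then each module in $\Add T$ is pure-injective and is a direct sum of finitely generated modules.
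\end{enumerate}
\end{Fc}

The first implication is a version for bounded dimension of results in \cite{HS} and \cite{AT}. We include a proof.

\begin{Prop}\label{P:cf}
If $\PP_n(\rmod R)$ is contravariantly finite, then $\PP_n$ is of finite type.
\end{Prop}
\begin{Proof}
Choose $T$ finitely generated. We show by induction on $j\le n$ that $\PP_j\subseteq\A_n$. This is clear for $j=0$. Let $j\geq 1$ and $M\in\PP_j$. A first syzygy of $M$ is in $\A_n$, so $\Ext^2_R(M,\B_n)=0$. By completeness there are exact sequences
\[0\to M\to B\to A\to0,\qquad0\to U\to V\to B\to0\]
with $A,V\in\A_n$ and $B,U\in\B_n$. Then $B\in\PP_n$ and $\Ext^2_R(B,\B_n)=0$. Hence $U\in\A_n$, and both $U$ and $V$ are in $\Add T$.

Let $U'$ be a finitely generated direct summand of $U$. It lies in a finitely generated direct summand $V'$ of $V$. The module $V/U'$ is an extension of $B$ by $U/U'$, so it is in $\PP_n$. Its summand $V'/U'$ is then in $\PP_n(\rmod R)$. As $U'\in\B_n$, it follows that $U'$ is a direct summand of $V'$, and hence of $V$.

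By Fact~\ref{F:pure}(iii), $U$ is a directed union of such modules $U'$, so it is pure in $V$. Being pure-injective, $U$ is a direct summand of $V$. Thus $B\in\A_n$, and $M\in\A_n$ because $\A_n$ is resolving.
\end{Proof}

For the converse, \emph{we assume in the next three lemmas that $\A_n=\PP_n$}. Let $G$ be the direct sum of ${}_RR$ and a finitely generated $n$-th syzygy of the left module $R/J$. Since $R$ is artinian,
\begin{equation}\label{e:G}
M\in\PP_n\iff\Tor_1^R(M,G)=0\iff\Tor_i^R(M,G)=0\mbox{ for all }i\ge1.
\end{equation}
So $\PP_n$ is closed under products, and the same is true of $\PP_n\cap\B_n$.

Take a tilting module $T_*$ as in Fact~\ref{F:tilt}. Let $\kappa$ be an infinite cardinal bounding the number of generators of $T_*$ and of the terms of (\ref{e:cores}). Put $T=T_*^{(\kappa)}$ and $E=\End_R(T)$. Now the $T_i$ are in $\add T$, so $T$ is a good tilting module in the sense of \cite{BMT}. Applying $\Hom_R(-,T)$ to (\ref{e:cores}) gives a resolution of ${}_ET$ of length $n$ by finitely generated projective left $E$-modules. For $U\in\add T$ and a left $R$-module $Y$ there is a natural isomorphism
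\begin{equation}\label{e:yoneda}
U\otimes_RY\cong\Hom_E(\Hom_R(U,T),T\otimes_RY).
\end{equation}

The ring $E$ is left coherent. Indeed, the kernel of a map between finitely generated free left $E$-modules has the form $\Hom_R(M,T)$, with $M$ at most $\kappa$-generated. Every map $M\to T$ factors through the canonical map $M\to T^{\Hom_R(M,T)}$. This product is a direct summand of a direct sum of copies of $T_*$, and the image of $M$ lies in a subsum of $\kappa$ copies. Hence $\Hom_R(M,T)$ is a cyclic $E$-module.

So the finitely presented left $E$-modules form an abelian category, in which the subobjects are the finitely generated submodules. Let $\E$ be the full subcategory of its artinian objects. It is closed under subobjects, quotients and extensions. It contains $T$ by Fact~\ref{F:pure}(i), and therefore it contains $W=T\otimes_RG$.

\begin{Lemma}\label{L:cogen}
Every nonzero $Z\in\E$ has a nonzero map to $W$. Consequently, each object of $\E$ has a finite filtration in $\E$ whose factors embed in $W$.
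\end{Lemma}
\begin{Proof}
Write $Z=\coker\Hom_R(f,T)$ for a map $f\colon U\to V$ in $\add T$. By (\ref{e:yoneda}), $\Hom_E(Z,W)\cong\ker(f\otimes G)$. Suppose that this is zero. Then $f$ is injective, because $R$ is a summand of $G$. As $\Tor_1^R(V,G)=0$, we also get $\Tor_1^R(\coker f,G)=0$. By (\ref{e:G}), $\coker f\in\PP_n=\A_n$. Since $U\in\B_n$, the map $f$ splits, and $Z=0$.

For the second assertion, pass repeatedly to the kernel of a nonzero map to $W$. The process stops because $Z$ is artinian.
\end{Proof}

\begin{Lemma}\label{L:homfinite}
For $Z,Z'\in\E$, the $k$-module $\Hom_E(Z,Z')$ has finite length.
\end{Lemma}
\begin{Proof}
Consider the functor $\bL=T\otimes^{\mathbf L}_R-$ from the derived category of left $R$-modules to that of left $E$-modules, and its right adjoint $\bR=\mathbf{R}\!\Hom_E(T,-)$. Both preserve coproducts, as ${}_ET$ is a perfect complex. By (\ref{e:cores}) and (\ref{e:yoneda}), the unit of the adjunction is invertible at $R$. Hence it is invertible everywhere, and $\bL$ is fully faithful. It follows that the cone of the counit $\bL\bR\to\mathrm{id}$ is a triangle functor $\bC$, the Bousfield localization with kernel the essential image of $\bL$. By (\ref{e:G}), $W\cong\bL G$. So $\bR W\cong G$ and $\bC W=0$.

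We prove by induction on $i$ that, for all $Z\in\E$,
\begin{equation}\label{e:ind}
H^i(\bR Z)\mbox{ has finite length over }k,\quad\mbox{and}\quad H^i(\bC Z)=0.
\end{equation}
This holds for $i<-n-1$, because $\bR Z$ has cohomology only in degrees $0,\dots,n$ and $T_R\in\PP_n$. Assume it for $i-1$. If $Z$ is a subobject of $W$, then $W/Z\in\E$, and (\ref{e:ind}) follows from the exact sequences
\[H^{i-1}(\bR(W/Z))\to H^i(\bR Z)\to H^i(\bR W),\qquad H^{i-1}(\bC(W/Z))\to H^i(\bC Z)\to0.\]
Property (\ref{e:ind}) is preserved by extensions, so by Lemma~\ref{L:cogen} it holds for all $Z\in\E$.

Thus $Z\cong\bL\bR Z$, and $\bR Z$ has bounded, finitely generated cohomology. The same holds for $Z'$. So $\Hom_E(Z,Z')\cong\Hom_{D(R)}(\bR Z,\bR Z')$, which has finite length because $R$ is an artin algebra.
\end{Proof}

\begin{Lemma}\label{L:length}
Every object of $\E$ has finite length as an $E$-module.
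\end{Lemma}
\begin{Proof}
We first show that every nonzero $Z\in\E$ has a maximal proper subobject. By Lemma~\ref{L:homfinite} we can choose a proper subobject $Z_0$ for which the length of $\Hom_E(Z/Z_0,W)$ over $k$ is least. By Lemma~\ref{L:cogen} there is a nonzero map $g\colon Z\to W$ vanishing on $Z_0$. Let $Z_1$ be a proper subobject of $Z$ containing $\ker g$. By the choice of $Z_0$, the inclusion $\Hom_E(Z/Z_1,W)\subseteq\Hom_E(Z/Z_0,W)$ is an equality. So $g$ vanishes on $Z_1$, and $\ker g$ is maximal.

Iterating gives a descending chain with simple factors, which reaches zero because $Z$ is artinian. A simple object of $\E$ is a simple $E$-module, since its cyclic submodules are subobjects.
\end{Proof}

\begin{Th}\label{T:artin}
Let $R$ be an artin algebra. Then $\PP_n$ is of finite type if and only if $\PP_n(\rmod R)$ is contravariantly finite.
\end{Th}
\begin{Proof}
One direction is Proposition~\ref{P:cf}. Assume that $\PP_n$ is of finite type, and keep the notation above. By Lemma~\ref{L:length}, ${}_ET$ has a composition series with factors in $\E$. By Fact~\ref{F:pure}(ii), $T$ is a direct sum of copies of modules $U_1,\dots,U_r$ with local endomorphism rings.

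Let $e\in E$ be a projection onto a copy of $U_i$. Then $U_i\cong eT$ has a finite filtration by $k$-submodules with factors $eZ$, where $Z$ runs over the composition factors of ${}_ET$. The ring $eEe$ is local; let $\Delta$ be its residue division ring. If $eZ\ne0$, then $Z$ is the unique simple quotient of $Ee$. Hence $eZ\cong\Delta$ and $\End_E(Z)\cong\Delta^{\mathrm{op}}$. By Lemma~\ref{L:homfinite}, $eZ$ has finite length over $k$.

So each $U_i$ is finitely generated. The module $T'=U_1\oplus\dots\oplus U_r$ satisfies $\Add T'=\Add T$. It is therefore a finitely generated $n$-tilting module with $T'^\perp=\B_n$, and Fact~\ref{F:tilt} applies.
\end{Proof}

Combining Theorem~\ref{T:artin} with Theorems~\ref{T:orders} and \ref{T:central}, we obtain the following.

\begin{Cor}\label{C:artin}
\begin{enumerate}
\item[(i)] If the classical ring of quotients $Q$ of a ring $\Lambda$ is an artin algebra, then $\PP_1(\Lambda)$ is of finite type if and only if $\PP_1(\rmod Q)$ is contravariantly finite.
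\item[(ii)] Let $V$ be a discrete valuation domain with uniformizer $\pi$, and let $\Lambda$ be a $V$-algebra, free of finite rank, with $\Lambda[\pi^{-1}]$ semisimple. For $n\geq2$, $\PP_n(\Lambda)$ is of finite type if and only if $\PP_{n-1}(\rmod\Lambda/\pi\Lambda)$ is contravariantly finite.
\end{enumerate}
\end{Cor}

\section{Examples}\label{examples}

We begin with two families of commutative rings that are not noetherian in general.

\begin{Ex}{\rm
Over a Krull domain $R$, the class $\PP_2$ is of finite type. Indeed, $Q(R)$ is a field. For a nonzero nonunit $x$, the ring $Q(R/xR)$ is the product of the artinian rings $R_\p/xR_\p$, taken over the finitely many height one primes containing $x$. Now apply Theorem~\ref{T:comm}.}
\end{Ex}

\begin{Ex}{\rm
Let $R$ be a polynomial ring, in any set of indeterminates, over a noetherian Cohen--Macaulay ring. Then $\PP_n$ is of finite type for all $n$. A regular sequence involves only finitely many indeterminates, so the quotient by it is a polynomial ring $A[Y]$ over a noetherian Cohen--Macaulay ring $A$. The zero divisors of $A[Y]$ form the union of its finitely many minimal primes, and its nilradical is nilpotent. Hence $Q(A[Y])$ is perfect.}
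\end{Ex}

In the next two examples $\fdim Q>0$, so \cite[Theorem~7.2]{BH} gives no information.

\begin{Ex}\label{E:ideal}{\rm
Let $A=\mathbb C[u,v]$. Let $R$ be the trivial extension of $A$ by $\bigoplus A/\mathfrak m$, where $\mathfrak m$ runs over the maximal ideals other than $(u,v)$. A nonconstant polynomial vanishes at some point other than the origin, so $R=Q(R)$. The column with entries $u,v$ is an injective matrix with no left inverse, so $\fdim R>0$. The ring $R$ is not perfect, and hence $\PP_n$ is not of finite type for any $n\geq1$.}
\end{Ex}

\begin{Ex}{\rm
Let $\Gamma$ be a finite acyclic quiver with at least one arrow, $K$ a field, and $R=K[t]\Gamma$. Its classical ring of quotients $Q=K(t)\Gamma$ is hereditary with $\fdim Q=1$. Every $Q$-module is filtered by simple modules, so $\PP_1(Q)$ is of finite type. By Theorem~\ref{T:orders}, so is $\PP_1(R)$. By Corollary~\ref{C:divisible}, $\PP_1(R)^\perp\ne\D$.}
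\end{Ex}

\begin{Ex}{\rm
For the algebra of \cite[Example~9.12]{BH}, the finitely generated left modules of projective dimension at most $2$ form a contravariantly finite subcategory, and those of projective dimension at most $1$ do not. So \cite[Proposition~9.13]{BH} is a special case of Theorem~\ref{T:artin}.}
\end{Ex}

\begin{Remark}{\rm
Theorem~\ref{T:orders} does not extend to $n\geq 2$, even for commutative domains \cite[Examples~9.2]{BH}. It also fails if only the left Ore condition is assumed. A left Ore domain $R$ that is not right Ore has a free right ideal $I$ of infinite rank. By Lemma~\ref{L:star}, the module $R/I\in\PP_1$ is not $R$-Mittag-Leffler. So $\PP_1(R)$ is not of finite type, although $\Sigma^{-1}R$ is a division ring.

We do not know whether the right Ore condition alone suffices in Theorem~\ref{T:orders}. For an arbitrary noncommutative ring, Theorem~\ref{T:test} is a criterion on modules, and we have no ring-theoretic condition that specializes to both Theorem~\ref{T:comm} and Theorem~\ref{T:artin}.}
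\end{Remark}

\begin{thebibliography}{99}

\bibitem{AEJO} S.~T. Aldrich, E.~E. Enochs, O.~M.~G. Jenda and L. Oyonarte, \emph{Envelopes and covers by modules of finite injective and projective dimensions}, J. Algebra 242 (2001), 447--459.

\bibitem{AF} F.~W. Anderson and K.~R. Fuller, \emph{Rings and Categories of Modules}, 2nd ed., Springer, 1992.

\bibitem{AH} L. Angeleri H\"ugel and D. Herbera, \emph{Mittag-Leffler conditions on modules}, Indiana Univ. Math. J. 57 (2008), 2459--2517.

\bibitem{AT} L. Angeleri H\"ugel and J. Trlifaj, \emph{Tilting theory and the finitistic dimension conjectures}, Trans. Amer. Math. Soc. 354 (2002), 4345--4358.

\bibitem{AT2} L. Angeleri H\"ugel and J. Trlifaj, \emph{Direct limits of modules of finite projective dimension}, in: Rings, Modules, Algebras, and Abelian Groups, Dekker, 2004, 27--44.

\bibitem{AR} M. Auslander and I. Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. 86 (1991), 111--152.

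\bibitem{B} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. 95 (1960), 466--488.

\bibitem{BH} S. Bazzoni and D. Herbera, \emph{Cotorsion pairs generated by modules of bounded projective dimension}, Israel J. Math. 174 (2009), 119--160; arXiv:0707.2026.

\bibitem{BMT} S. Bazzoni, F. Mantese and A. Tonolo, \emph{Derived equivalence induced by infinitely generated $n$-tilting modules}, Proc. Amer. Math. Soc. 139 (2011), 4225--4234.

\bibitem{CB} W. Crawley-Boevey, \emph{Modules of finite length over their endomorphism rings}, in: Representations of Algebras and Related Topics, London Math. Soc. Lecture Note Ser. 168, 1992, 127--184.

\bibitem{ET} P.~C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001), 41--51.

\bibitem{FO} L. Fuchs and B. Olberding, \emph{De-noetherizing Cohen--Macaulay rings}, arXiv:1712.01753.

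\bibitem{FS} L. Fuchs and L. Salce, \emph{Almost perfect commutative rings}, J. Pure Appl. Algebra 222 (2018), 4223--4238.

\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, 2012.

\bibitem{HLG} M. Hrbek and G. Le Gros, \emph{The finite type of modules of bounded projective dimension and Serre's conditions}, arXiv:2311.14346.

\bibitem{HS} B. Huisgen-Zimmermann and S.~O. Smal\o, \emph{A homological bridge between finite and infinite dimensional representations of algebras}, Algebr. Represent. Theory 1 (1998), 169--188.

\bibitem{KS} H. Krause and M. Saor\'{\i}n, \emph{On minimal approximations of modules}, Contemp. Math. 229 (1998), 227--236.

\bibitem{N} D.~G. Northcott, \emph{Finite Free Resolutions}, Cambridge University Press, 1976.

\bibitem{P} M. Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.

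\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\end{thebibliography}
\end{document}
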